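\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Intermediate dimensions of Bedford-McMullen carpets\\ from one covering lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\da{\underline{\dim}_{\,\theta}}
\newcommand\uda{\overline{\dim}_{\,\theta}}
\newcommand\hdd{\dim_{\rm H}}
\newcommand\bdd{\dim_{\rm B}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Falconer, Fraser and Kempton that the intermediate dimensions of a Bedford-McMullen carpet are continuous on $[0,1]$ and satisfy explicit upper and lower bounds. Both bounds come from iterating one covering lemma, which rests on the inequality $\min\{u,v\}\leq u^{1-t}v^t$. Beyond the classical formula for the Hausdorff dimension, only counting and calculus are used: we need no measures on the carpet and no probabilistic limit theorems. The upper bound comes out with half the original constant and holds for all $0<\theta<1$.\\

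\noindent \emph{Mathematics Subject Classification 2020}: primary: 28A80; secondary: 28A78.

\noindent \emph{Key words and phrases}: intermediate dimensions, Hausdorff dimension, self-affine carpet.
\end{abstract}

\section{Carpets and their dimensions: definitions and background}

Write $|U|$ for the diameter of a set $U$, and call $\sum_i|U_i|^s$ the \emph{$s$-cost} of a finite or countable cover $\{U_i\}$. The Hausdorff dimension $\hdd E$ is the infimum of those $s\geq0$ for which $E$ has covers of arbitrarily small $s$-cost. Falconer, Fraser and Kempton \cite{FFK} obtained a scale of dimensions by limiting the diameters that may occur together in a cover.

\begin{defi}
Let $E\subset\mathbb{R}^q$ be non-empty and bounded, and let $0<\theta\leq1$. A \emph{$(\delta,\theta)$-cover} is a cover with all diameters in $[\delta^{1/\theta},\delta]$. Let $C^s_{\delta,\theta}(E)$ be the infimum of the $s$-costs of the $(\delta,\theta)$-covers of $E$. The \emph{lower} and \emph{upper $\theta$-intermediate dimensions} of $E$ are
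\begin{align*}
\da E&=\inf\{s\geq0:\ \liminf_{\delta\to0}C^s_{\delta,\theta}(E)=0\},\\
\uda E&=\inf\{s\geq0:\ \limsup_{\delta\to0}C^s_{\delta,\theta}(E)=0\}.
\end{align*}
For $\theta=0$ both are defined to be $\hdd E$.
\end{defi}

Both dimensions are non-decreasing in $\theta$, they reduce to the box dimensions at $\theta=1$, and $\hdd E\leq\da E\leq\uda E\leq q$.

Fix integers $n>m\geq2$ and a set $D\subseteq\{0,\ldots,m-1\}\times\{0,\ldots,n-1\}$ of cardinality $|D|\geq2$. Let $A(x,y)=(x/m,y/n)$, and put $S_i(z)=A(z+i)$ for $i\in D$. The \emph{Bedford-McMullen carpet} is the non-empty compact set $F\subseteq[0,1]^2$ with $F=\bigcup_{i\in D}S_i(F)$. Throughout, $p$ ranges over the non-empty columns of $D$, and $n_p\geq1$ is the number of digits in column $p$. Set
\[
L=\log_nm,\qquad a=\max_pn_p,\qquad Z(t)=\sum_pn_p^t,\qquad P(t)=\log_nZ(t).
\]
In this notation the theorem of Bedford \cite{bedford} and McMullen \cite{mcmullen} says that the Hausdorff and box dimensions are
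\begin{equation}\label{BM}
d:=\hdd F=\frac{P(L)}{L},\qquad b:=\bdd F=P(1)+\frac{1-L}{L}P(0).
\end{equation}
Note that $d>0$ and $P(1)=\log_n|D|$. McMullen's probability vector gives each digit in column $p$ the weight $n_p^{L-1}/Z(L)$. Its entropy $H$, written $H(\mu)$ in \cite{FFK}, equals $\log Z(L)+(1-L)\sum_pn_p^L\log n_p/Z(L)$, so that
\begin{equation}\label{h}
h:=\frac{H}{\log n}=P(L)+(1-L)P'(L).
\end{equation}

We take the main result of \cite{FFK} to be its theorem on carpets, which is made up of Propositions 2.1, 4.1 and 4.3 there. We prove it in the following form.

\begin{theo}\label{main}
For every Bedford-McMullen carpet $F$,
\begin{align}
\uda F&\ \leq\ \hdd F+\frac{\log(\log_mn)\,\log a}{\log n}\cdot\frac{1}{-\log\theta}&&(0<\theta<1),\label{up}\\
\da F&\ \geq\ \hdd F+\theta\,\frac{\log|D|-H}{\log n}&&(0\leq\theta\leq1).\label{low}
\end{align}
The functions $\theta\mapsto\da F$ and $\theta\mapsto\uda F$ are continuous on $[0,1]$. Unless the $n_p$ are all equal, both exceed $\hdd F$ for every $\theta>0$.
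\end{theo}

In \cite{FFK} the last term of \eqref{up} is twice as large, and $\theta<L^2/4$ is assumed. The lower bound is printed there with $\log m$ in place of $\log n$. That version is false, as we check after Proposition \ref{lower}. The form \eqref{low} is the known correction, see \cite{Kol} and \cite[Section 5]{Fa}.

The original proof treats the two bounds separately. For \eqref{up} it shows that each point lies in an approximate square of large McMullen measure at some permitted scale. For \eqref{low} it modifies that measure and uses McMullen's almost everywhere density estimate, the Shannon-McMillan-Breiman theorem, Egorov's theorem and a mass distribution principle. Kolossv\'ary \cite{Kol} shortened and generalised this lower bound argument, using the strong law of large numbers. Banaji and Kolossv\'ary \cite{BK} later determined the dimensions exactly, by a much longer argument based on the method of types.

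Here a single lemma converts a cover of a flattened copy of $F$ into a cover of a larger copy, and changes the exponent of the cost by an affine map. For one value of a parameter this map is a translation, which gives \eqref{up}. For a slightly larger value it is expanding. A cover violating \eqref{low} could then be improved repeatedly until it violated \eqref{BM}. The classical formula \eqref{BM} is the only result that we quote.

The closest earlier work is \cite{Kol,BK}. Choosing between covering a piece whole and subdividing it is the covering strategy of those papers, and geometric sequences of levels appear already in \cite{FFK}. Our affine maps are, after a change of variable, the tangent lines of the convex map $T_s$ iterated in \cite{BK}. Replacing a minimum by a weighted geometric mean is Chernoff's device \cite{Ch}, and sums of powers of fibre counts also underlie Tsukamoto's approach to weighted entropy \cite{Ts}. What we add is the direct recursion for covers, and the deduction of the lower bound from that same recursion.

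\section{Properties of covers}

\subsection{Continuity}

Continuity away from $0$ holds for arbitrary sets. For completeness we prove \cite[Proposition 2.1]{FFK}, by the original subdivision argument with its two cases merged.

\begin{prop}\label{cty}
Let $E\subset\mathbb{R}^q$ be non-empty and bounded, and let $f(\theta)$ denote either $\da E$ or $\uda E$. Then
\[
f(\theta)\ \leq\ f(\phi)\ \leq\ q-\frac{\theta}{\phi}\big(q-f(\theta)\big)\qquad(0\leq\theta<\phi\leq1).
\]
Hence $f$ is continuous on $(0,1]$.
\end{prop}

\begin{proof}
Only the right-hand inequality needs proof, and we may suppose that $\theta>0$ and $f(\theta)<s<q$. Put $s'=q-(q-s)\theta/\phi$. Given a $(\delta,\theta)$-cover with $\delta<1$, replace each member $U$ by at most $c_q(|U|/r)^q$ balls of diameter $r=\min\{|U|,\delta^{\phi/\theta}\}$ that cover it, where $c_q$ depends only on $q$. The result is a $(\delta^{\phi/\theta},\phi)$-cover. As $r\geq|U|^{\phi/\theta}$, the balls replacing $U$ have $s'$-cost at most $c_q|U|^qr^{-(q-s)\theta/\phi}\leq c_q|U|^s$. Thus $f(\phi)\leq s'$, and we let $s\downarrow f(\theta)$.
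\end{proof}

\subsection{A covering lemma for carpets}

For $0<\delta<1$ let
\[
k(\delta)=\lceil\log_n(1/\delta)\rceil,\qquad F_\delta=A^{k(\delta)}F .
\]
So $F_\delta$ is a flattened copy of $F$, of height at most $\delta$. The sets $S_{i_1}\circ\cdots\circ S_{i_j}(F)$ are translates of $A^jF$ with union $F$, and they lie in distinct $m^{-j}\times n^{-j}$ grid rectangles. Taking $j=k(\delta)$ shows that
\begin{equation}\label{copies}
F\text{ is a union of between }\delta^{-P(1)}\text{ and }|D|\,\delta^{-P(1)}\text{ translates of }F_\delta .
\end{equation}
For $s\geq0$ and $0\leq t\leq1$ define the affine map
\[
\Phi_{s,t}(y)=(1-t)s+\frac{ty-(1-L)P(t)}{L}.
\]
By \eqref{BM}, the choice $t=L$ gives a translation:
\begin{equation}\label{shift}
\Phi_{s,L}(y)=y+(1-L)(s-d).
\end{equation}

\begin{lem}\label{key}
Suppose that $F_\delta$ has a cover $\mathcal U$ of $s$-cost at most $c\,\delta^y$, and let $0\leq t\leq1$. Then $F_{\delta^L}$ has a cover of $s$-cost at most
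\[
4|D|\,c^t\,(\delta^L)^{\Phi_{s,t}(y)}
\]
by translates of members of $\mathcal U$ and discs of diameter $\delta^L$. For $t=0$ the discs alone suffice, and $\mathcal U$ is not needed.
\end{lem}

\begin{proof}
Let $k=k(\delta)$, $l=k(\delta^L)$ and $j=k-l$. Group the sets $S_{i_1}\circ\cdots\circ S_{i_j}(F)$ according to the columns $w=(p_1,\ldots,p_j)$ of their digits. The group labelled $w$ has $N_w=n_{p_1}\cdots n_{p_j}$ members, all in one rectangle of width $m^{-j}$ and height $1$. Applying $A^l$ splits $F_{\delta^L}$ into pieces labelled by $w$. Piece $w$ consists of $N_w$ translates of $F_\delta$, and lies in a rectangle of sides $m^{-k}\leq\delta^L$ and $n^{-l}\leq\delta^L$.

Cover each piece either by four discs of diameter $\delta^L$ or by $N_w$ translates of $\mathcal U$, whichever is cheaper. The total $s$-cost is at most
\[
\sum_w\min\{4\delta^{Ls},\,N_wc\,\delta^y\}\ \leq\ \sum_w(4\delta^{Ls})^{1-t}(N_wc\,\delta^y)^t\ \leq\ 4c^t\,\delta^{Ls(1-t)+ty}\,Z(t)^j .
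\]
Since $j\leq(1-L)\log_n(1/\delta)+1$ and $1\leq Z(t)\leq|D|$, we have $Z(t)^j\leq|D|\,\delta^{-(1-L)P(t)}$, which gives the stated bound. For $t=0$ the middle sum is just the cost of using discs for every piece.
\end{proof}

\section{Bounds for Bedford-McMullen carpets}

In this section the constants implied by $O(\cdot)$ do not depend on $\delta$. Each proof applies Lemma \ref{key} a number of times that is independent of $\delta$, so only the exponents need to be followed.

We begin with an upper bound that descends from the box dimension to the Hausdorff dimension.

\begin{prop}\label{upper}
If $N\geq0$ is an integer and $0<\theta\leq L^N$, then
\begin{equation}\label{upN}
\uda F\ \leq\ d+\frac{b-d}{1+N(1-L)}.
\end{equation}
In particular, \eqref{up} holds.
\end{prop}

\begin{proof}
Let $s$ exceed the right-hand side of \eqref{upN}. Given $0<\delta<1$, put $\delta_r=\delta^{L^{r-N}}$, so that $\delta_{r+1}=\delta_r^L$ and $\delta_N=\delta$. Lemma \ref{key} with $t=0$, applied at scale $\delta_{-1}$, covers $F_{\delta_0}$ by discs of diameter $\delta_0$ at $s$-cost $O(\delta_0^{y_0})$, where
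\[
y_0=s-\frac{1-L}{L}P(0)=P(1)+s-b .
\]
Now apply the lemma $N$ times with $t=L$. By \eqref{shift} this covers $F_\delta$ at $s$-cost $O(\delta^{y_N})$, where $y_N=y_0+N(1-L)(s-d)$. All the diameters are among $\delta_0,\ldots,\delta_N$, and so lie in $[\delta^{1/\theta},\delta]$. By \eqref{copies}, $F$ has a $(\delta,\theta)$-cover of $s$-cost $O(\delta^{y_N-P(1)})$. Since
\[
y_N-P(1)=\big(1+N(1-L)\big)(s-d)-(b-d)>0,
\]
this proves \eqref{upN}.

To deduce \eqref{up}, note that $P(0)\leq P(L)$ and $Z(1)\leq a^{1-L}Z(L)$, so \eqref{BM} gives
\[
b-d\ \leq\ P(1)-P(L)\ \leq\ (1-L)\log_na .
\]
The fraction in \eqref{upN} is therefore at most $(\log_na)/(N+1)$. Take $N=\lfloor\log\theta/\log L\rfloor$, so that $N+1>-\log\theta/\log(\log_mn)$.
\end{proof}

The lower bound comes from the same lemma, with $t$ a little larger than $L$.

\begin{prop}\label{lower}
For $0\leq\theta\leq1$ we have $\da F\geq d+\theta(P(1)-h)$; that is, \eqref{low} holds.
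\end{prop}

\begin{proof}
We may assume that $\theta>0$. Let $\sigma>\da F\geq d$, and put
\[
y(s)=P(1)-\frac{\sigma-s}{\theta}\qquad(0\leq s\leq d).
\]
It is enough to show that $y(d)\leq h$.

For arbitrarily small $\delta$ there is a $(\delta,\theta)$-cover of $F$ with $\sigma$-cost at most $1$, and hence with $s$-cost at most $\delta^{-(\sigma-s)/\theta}$. The translates in \eqref{copies} lie in distinct grid rectangles whose sides exceed $\delta/n$, so each member of the cover meets at most $(n+2)^2$ of them. There are at least $\delta^{-P(1)}$ translates. Averaging over them shows that, for these $\delta$,
\begin{equation}\label{start}
F_\delta\text{ has a cover of $s$-cost at most }(n+2)^2\delta^{y(s)}.
\end{equation}

Suppose that $y(d)>h$. By \eqref{shift} and \eqref{h},
\[
\Phi_{d,L}(y(d))=y(d),\qquad
\frac{\partial}{\partial t}\Phi_{d,t}(y(d))\Big|_{t=L}=\frac{y(d)-h}{L}>0 .
\]
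So we may fix $t\in(L,1)$ with $\Phi_{d,t}(y(d))>y(d)$, and then, by continuity, $s\in(0,d)$ with $\Phi_{s,t}(y(s))>y(s)$. The affine map $\Phi_{s,t}$ has slope $t/L>1$, so the iterates of $y(s)$ tend to infinity. Let the $N$th iterate $y_N$ exceed $P(1)$.

Apply Lemma \ref{key} $N$ times, starting from \eqref{start}, and then use \eqref{copies} at scale $\eta=\delta^{L^N}$. This covers $F$ at $s$-cost $O(\eta^{y_N-P(1)})$, with $\eta$ arbitrarily small. Hence $\hdd F\leq s<d$, contradicting \eqref{BM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two bounds have been proved. Continuity at $0$ follows from \eqref{up}, and continuity on $(0,1]$ from Proposition \ref{cty}. Finally, $H<\log|D|$ unless the weights $n_p^{L-1}/Z(L)$ are all equal, that is, unless the $n_p$ are all equal.
\end{proof}

To see that $\log n$ cannot be replaced by $\log m$ in \eqref{low}, take $m=2$ and $D=\{(0,0),(0,1),(1,0)\}$, and let $n\to\infty$. Then $b$ and $d$ tend to $1$, the weights tend to $(\frac14,\frac14,\frac12)$, and
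\[
\frac{\log|D|-H}{\log m}\ \to\ \log_23-\frac32\ >\ 0 .
\]
For any fixed $\theta>0$, the altered lower bound would exceed the box dimension once $n$ is large.

We close with a supplement that is not needed for Theorem \ref{main}. Banaji and Kolossv\'ary \cite[Section 2]{BK} deduced from their exact formula that $\uda F-d$ has order $(\log\theta)^{-2}$ as $\theta\to0$ when the $n_p$ are not all equal. Their upper estimate also follows from Lemma \ref{key}, if $t$ is allowed to change from step to step.

\begin{prop}
There is a constant $C$, depending on the carpet, such that $\uda F\leq d+C(\log\theta)^{-2}$ for all sufficiently small $\theta>0$.
\end{prop}

\begin{proof}
Let $s=d+\epsilon^2$ with $0<\epsilon\leq1$, and let $Y=[P(1)+d-b,\,P(1)]$. The constants $B,\kappa,c,C_1$ below are positive and depend only on the carpet. By Taylor's theorem, for $t=L+u\in[0,1]$,
\[
\Phi_{s,t}(y)-y\ \geq\ (1-t)\epsilon^2+\frac{u(y-h)}{L}-Bu^2 .
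\]
For $y\in Y$ take $u=\kappa(y-h)$, where $\kappa\leq1/(2BL)$ is so small that always $0\leq t\leq(1+L)/2$. Then
\[
\Phi_{s,t}(y)-y\ \geq\ c\big(\epsilon^2+(y-h)^2\big).
\]
Iterate with these choices, starting from $y_0=P(1)+s-b$ and continuing while the iterates lie in $Y$. They increase, so for each integer $i\geq0$ at most $2+2/(c\epsilon(1+i^2))$ of those in $Y$ satisfy $i\epsilon\leq|y-h|<(i+1)\epsilon$. At most $1+\max_{y\in Y}|y-h|/\epsilon$ values of $i$ occur. Summing over $i$ shows that $y_N>P(1)$ for some $N\leq C_1/\epsilon$. As in Proposition \ref{upper}, it follows that $\uda F\leq d+\epsilon^2$ whenever $\theta\leq L^{C_1/\epsilon}$. Now take $\epsilon=C_1\log L/\log\theta$.
\end{proof}

The matching lower estimate and the exact formula of \cite{BK} are not reproved here. It would be interesting to know whether they too can be derived from Lemma \ref{key} and \eqref{BM}.

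\begin{thebibliography}{9}

\bibitem{BK} A. Banaji and I. Kolossv\'ary. Intermediate dimensions of Bedford-McMullen carpets with applications to Lipschitz equivalence. \emph{Adv. Math.} {\bf 449} (2024), 109735. arXiv:2111.05625.

\bibitem{bedford} T. Bedford. \emph{Crinkly curves, Markov partitions and box dimensions in self-similar sets}. PhD thesis, University of Warwick, 1984.

\bibitem{Ch} H. Chernoff. A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Ann. Math. Statist.} {\bf 23} (1952), 493--507.

\bibitem{Fa} K. J. Falconer. Intermediate dimensions -- a survey. arXiv:2011.04363.

\bibitem{FFK} K. J. Falconer, J. M. Fraser and T. Kempton. Intermediate dimensions. \emph{Math. Z.} {\bf 296} (2020), 813--830. Statements are quoted from the preprint arXiv:1811.06493.

\bibitem{Kol} I. Kolossv\'ary. On the intermediate dimensions of Bedford-McMullen carpets. arXiv:2006.14366.

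\bibitem{mcmullen} C. McMullen. The Hausdorff dimension of general Sierpi\'nski carpets. \emph{Nagoya Math. J.} {\bf 96} (1984), 1--9.

\bibitem{Ts} M. Tsukamoto. New approach to weighted topological entropy and pressure. \emph{Ergodic Theory Dynam. Systems} {\bf 43} (2023), 1004--1034.

\end{thebibliography}

\end{document}
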